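\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\UU}{\mathcal{M}}
\newcommand{\FF}{\mathbb{F}}

\title{On local closedness of $*$-subalgebras in operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a $C^*$-algebra. A problem of Behncke and Cuntz from 1977 asks whether a dense $*$-subalgebra of $A$ must equal $A$ if its maximal abelian $*$-subalgebras are norm closed. Thom asked the corresponding question for the weak topology of a von Neumann algebra. Both answers are known to be positive for von Neumann algebras with no summand of type $\mathrm{II}_1$. We show that both are negative in general. We introduce tail modulars, and we construct them from matrix models. It follows that the free group factor $L(\FF_\infty)$ has a proper norm dense $*$-subalgebra whose intersection with every hyperfinite von Neumann subalgebra is weakly closed. Likewise, $C^*_r(\FF_\infty)$ has a proper dense $*$-subalgebra whose intersection with every nuclear $C^*$-subalgebra is norm closed.
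\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivations}
This paper concerns the extent to which an algebra of operators is controlled by its abelian subalgebras. Pedersen \cite{Pe} proved that a $C^*$-algebra of operators is weakly closed as soon as its maximal abelian $*$-subalgebras are. Cuntz \cite{Cu} proved that a Banach $*$-algebra is isomorphic to a $C^*$-algebra if this holds for the closed subalgebra generated by each self-adjoint element. Recently, Blecher and Choi \cite{BCh} showed that normality of a weight can be tested on abelian von Neumann subalgebras. In each of these results the algebra is norm complete from the outset. Behncke and Cuntz \cite{BC} considered whether completeness itself can be tested on abelian subalgebras.

\begin{problem}\label{probC}
Let $B$ be a norm dense $*$-subalgebra of a $C^*$-algebra $A$. Suppose that every maximal abelian $*$-subalgebra of $B$ is norm closed in $A$. Is $B=A$?
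\end{problem}

The von Neumann algebra version was posed by Thom \cite{Th2}.

\begin{problem}\label{probW}
Let $B$ be a weakly dense $*$-subalgebra of a von Neumann algebra $M$. Suppose that every maximal abelian $*$-subalgebra of $B$ is weakly closed in $M$. Is $B=M$?
\end{problem}

Behncke and Cuntz solved Problem \ref{probC} positively for the compact operators and for $AW^*$-algebras with no summand of type $\mathrm{II}_1$. As noted in \cite{Th2}, their work and Pedersen's give a positive answer to Problem \ref{probW} when $M$ has no summand of type $\mathrm{II}_1$. We know of no earlier counterexample to either problem. Here we show that both have negative answers, and that a single subalgebra of the $\mathrm{II}_1$ factor $L(\FF_\infty)$ refutes both. The answer to Problem \ref{probW} stays negative if $B$ is required to be norm dense and to meet every hyperfinite von Neumann subalgebra in a weakly closed set.

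The proof has a loose parallel in the work of Tantrawan and Leung \cite{TL} on order closed convex sets in a Banach lattice $X$. They show that the infinite convex combinations of a disjoint positive $\ell^1$-sequence form an order closed set \cite[Proposition 2.10]{TL}. The reason is that the coefficients have uniformly small tails on any order bounded subset. Under more general limits mass can escape to infinity, so the set need not be $\sigma(X,X_n^\sim)$-closed. They also use a splitting into an order continuous part, a disjoint part and an order bounded part, and they verify it by means of a modular \cite[Definition 2.20 and Section 3.1]{TL}. In our setting, abelian subalgebras play a role similar to that of order intervals. Our subalgebra consists of the elements whose tails tend to zero. Commutativity makes the tails uniformly small, whereas norm convergence does not. A three-term splitting then gives norm density. No theorem of \cite{TL} is used.

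We measure tails by a relative form of Voiculescu's free entropy dimension \cite{Vo2}, expressed through covering numbers as in Jung \cite{Ju1}. Relative and ultraproduct versions of such quantities appear in \cite{Ju3,Ha,Je}. The principle that matrices compatible with a fine partition have few parameters goes back to \cite{Vo2,Ge}. For the use of the rank metric in finite von Neumann algebras, see \cite{Th1}. We prove all the covering estimates that we need.

Section 2 introduces tail modulars and shows that the elements with vanishing tails form a subalgebra with the required closedness property. In Section 3, we construct tail modulars and obtain the main result, Theorem \ref{main}. The last section treats $C^*$-algebras. We do not decide the special case of Problem \ref{probW} in which $M$ is the hyperfinite $\mathrm{II}_1$ factor, which is also raised in \cite{Th2}.

\subsection{Basic definitions and facts}
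Our general reference is \cite{Ta}. The weak topology of a von Neumann algebra always means the $\sigma$-weak topology, and von Neumann subalgebras contain the unit. A \emph{tracial von Neumann algebra} is a von Neumann algebra $M$ with separable predual, together with a faithful normal tracial state $\tau$. Put $\|x\|_2=\tau(x^*x)^{1/2}$. A weakly dense subspace of $M$ is $\sigma$-strongly dense, and hence $\|\cdot\|_2$-dense.

The \emph{rank} $\rk(x)$ of $x\in M$ is the common trace of its left and right support projections. We have $\rk(xy)\le\min\{\rk(x),\rk(y)\}$, and $\rk(\sum_jx_j)\le\sum_j\rk(x_j)$ for finite or norm convergent sums.

A tracial von Neumann algebra is \emph{hyperfinite} if it is generated by an increasing sequence of finite dimensional $*$-subalgebras. Abelian ones are hyperfinite. By Connes' theorem, hyperfiniteness is equivalent to injectivity (see \cite{Co} and \cite[Chapter XVI]{Ta}). Consequently, it passes to von Neumann subalgebras, and a nuclear $C^*$-subalgebra of $M$ generates a hyperfinite von Neumann subalgebra.

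Let $\MM_k$ be the algebra of complex $k\times k$ matrices, with the normalized trace $\tr$ and the associated norm $\|\cdot\|_2$. Distances in $\MM_k$ refer to this norm. Fix a free ultrafilter $\omega$ on $\mathbb{N}$. The ultraproduct $\UU$ is the algebra of operator norm bounded sequences $(x_k)$, $x_k\in\MM_k$, modulo those with $\lim_{k\to\omega}\|x_k\|_2=0$. It is a $\mathrm{II}_1$ factor, whose trace we also denote by $\tau$. Contractions, unitaries and finite families of mutually orthogonal projections in $\UU$ have representing sequences of the same kind.

An \emph{embedding} of $M$ is a unital trace preserving $*$-homomorphism $M\to\UU$. Embeddings are normal and preserve rank. Any two embeddings of a hyperfinite algebra are conjugate by a unitary of $\UU$. This standard fact follows from comparison of projections in the finite dimensional case, and then from a diagonal argument (cf.\ \cite{Ju2}).

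\section{Tail modulars and closedness of $*$-subalgebras}

In this section $M$ is a tracial von Neumann algebra. We work with a strengthening of the hypothesis of Problem \ref{probW}.

\begin{definition}
A unital $*$-subalgebra $B$ of $M$ has \emph{property $L$} if $B\cap Q$ is weakly closed for every hyperfinite von Neumann subalgebra $Q$ of $M$.
\end{definition}

\begin{lemma}\label{masa}
If $B$ has property $L$, then every maximal abelian $*$-subalgebra of $B$ is weakly closed in $M$.
\end{lemma}
\begin{proof}
Let $C$ be such a subalgebra. Its weak closure $Q$ is an abelian von Neumann subalgebra. Since $B\cap Q$ is weakly closed and contains $C$, we have $Q\subseteq B$. Maximality gives $C=Q$.
\end{proof}

\begin{definition}
A \emph{tail modular} on $M$ is a sequence of functions $\rho_n:M\to[0,\infty)$, each of which satisfies the following conditions.
\begin{enumerate}[($T$1)]
\item For $\lambda\in\mathbb{C}$ and $x,y\in M$, we have $\rho_n(\lambda1)=0$, $\rho_n(x^*)=\rho_n(x)$ and
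\[
\max\{\rho_n(x+y),\rho_n(xy)\}\le\rho_n(x)+\rho_n(y).
\]
\item $\rho_n(g(a))\le\rho_n(a)$ if $a\in M$ is self-adjoint and $g:\mathbb{R}\to\mathbb{R}$ is Lipschitz.
\item $\rho_n(x)\le4\rk(x)$ for $x\in M$.
\item Let $Q\subseteq M$ be a hyperfinite von Neumann subalgebra, and let $p_1,\dots,p_m\in Q$ be mutually orthogonal projections with sum $p$. Then
\[
\rho_n(y)\le\sum_{i=1}^m\rho_n(p_i)+2\sum_{i=1}^m\tau(p_i)^2\qquad(y\in pQp).
\]
\end{enumerate}
\end{definition}

Fix a tail modular. By analogy with the order continuous part of a Banach lattice, put
\[
M_a=\{x\in M:\rho_n(x)\to0\text{ as }n\to\infty\}.
\]
Condition $(T1)$ gives $\rho_n(\lambda x)\le\rho_n(x)$ and shows that $M_a$ is a unital $*$-subalgebra. It is also closed under two limit operations.

\begin{lemma}\label{rankclosed}
\begin{enumerate}[$(a)$]
\item If $x\in M$ and $\inf\{\rk(x-b):b\in M_a\}=0$, then $x\in M_a$.
\item If $a\in M_a$ is self-adjoint and $t\in\mathbb{R}$, then $\chi_{(t,\infty)}(a)\in M_a$.
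\end{enumerate}
\end{lemma}
\begin{proof}
By $(T1)$ and $(T3)$, $\limsup_n\rho_n(x)\le4\rk(x-b)$ for every $b\in M_a$. This proves $(a)$. For $(b)$, let $g_j(s)=\min\{1,j(s-t)^+\}$. Then $g_j(a)\in M_a$ by $(T2)$, and
\[
\rk\big(\chi_{(t,\infty)}(a)-g_j(a)\big)\le\tau\big(\chi_{(t,t+1/j)}(a)\big)\to0.
\]
Now apply $(a)$.
\end{proof}

\begin{lemma}\label{proj}
Let $Q$ be a von Neumann subalgebra of $M$ such that $M_a\cap Q$ is weakly dense in $Q$.
\begin{enumerate}[$(a)$]
\item If $q\in M_a\cap Q$ is a projection, then every projection in $qQq$ is a $\|\cdot\|_2$-limit of projections in $M_a\cap qQq$.
\item Every central projection of $Q$ belongs to $M_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(a)$ Let $e\in qQq$ be a projection and let $\eta>0$. Choose $b\in M_a\cap Q$ with $\|b-e\|_2<\eta$, and put $a=\frac12q(b+b^*)q$. Then $\|a-e\|_2<\eta$. The projection $p=\chi_{(1/2,\infty)}(a)$ lies in $M_a\cap qQq$ by Lemma \ref{rankclosed}$(b)$. Among all projections $f$, the quantity
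\[
\|a-f\|_2^2=\tau(a^2)+\tau((1-2a)f)
\]
is smallest at $f=p$. Hence $\|a-p\|_2<\eta$ and $\|p-e\|_2<2\eta$.

$(b)$ Let $z$ be a central projection of $Q$. If $p\in Q$ is a projection, then so is $|p-z|$, and therefore $\rk(p-z)=\|p-z\|_2^2$. The conclusion follows from $(a)$, with $q=1$, and Lemma \ref{rankclosed}$(a)$.
\end{proof}

The next proposition is the counterpart of the uniform smallness of tails on order bounded sets in \cite[Proposition 2.10]{TL}.

\begin{proposition}\label{uniform}
Let $Q$ be a hyperfinite von Neumann subalgebra of $M$. If $M_a\cap Q$ is weakly dense in $Q$, then
\[
\lim_{n\to\infty}\ \sup_{y\in Q}\rho_n(y)=0.
\]
In particular, $Q\subseteq M_a$.
\end{proposition}
\begin{proof}
There is a central projection $z$ of $Q$ such that $zQ$ is a direct sum of at most countably many matrix algebras and $(1-z)Q$ has no minimal projections. Let $0<\delta<1$. Choose a central projection $z'\le z$ of $Q$ such that $z'Q$ is finite dimensional and $\tau(z-z')\le\delta$. By Lemma \ref{proj}$(b)$, $z,z'\in M_a$. The subspace $z'(M_a\cap Q)$ is dense in $z'Q$, so it equals $z'Q$. Thus $z'Q$ has a linear basis $b_1,\dots,b_d$ contained in $M_a$.

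We claim that $1-z$ is a finite sum of mutually orthogonal projections $p_1,\dots,p_m\in M_a\cap Q$, each of trace at most $\delta$. Suppose that $q\le1-z$ is a projection in $M_a\cap Q$ with $\tau(q)>\delta$. Since $qQq$ has no minimal projections, it contains a projection of trace $3\delta/4$. By Lemma \ref{proj}$(a)$, there is a projection $p\le q$ in $M_a\cap Q$ with $\delta/2\le\tau(p)\le\delta$. Start with $q=1-z$ and repeatedly replace $q$ by $q-p$. After finitely many steps the remaining projection has trace at most $\delta$, and the claim follows.

Now let $y\in Q$ and write $y=z'y+(z-z')y+(1-z)y$. Apply $(T1)$, $(T3)$ and $(T4)$ to the three terms, respectively. As $\sum_i\tau(p_i)^2\le\delta$, we get
\[
\rho_n(y)\le\sum_{j=1}^d\rho_n(b_j)+4\delta+\sum_{i=1}^m\rho_n(p_i)+2\delta.
\]
The right side does not depend on $y$, and it tends to $6\delta$ as $n\to\infty$. Since $\delta$ was arbitrary, the proof is complete.
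\end{proof}

We turn to norm density. The following splitting plays the role of the order subsequence splitting property of \cite{TL}, with an element of small rank in place of the disjoint part. Its use below is in the spirit of the noncommutative Lusin theorem \cite{Sa}.

\begin{lemma}\label{split}
Suppose that $M_a$ is weakly dense in $M$. For every $r\in M$ and $\eta>0$, there is a splitting $r=c+s+r'$ such that
\[
c\in M_a,\qquad\|s\|\le\eta,\qquad\rk(s)\le3\rk(r),\qquad\rk(r')\le\eta.
\]
\end{lemma}
\begin{proof}
We may assume that $r\ne0$. Let $e$ be the right support of $r$. By density and Lemma \ref{proj}$(a)$, there are $b\in M_a$ and a projection $p\in M_a$ with
\[
\tau(p)\le2\tau(e)\qquad\text{and}\qquad\|r\|\,\|e-p\|_2+\|r-b\|_2\le\eta^{3/2}.
\]
Put $c=bp$ and $d=r-c=r(e-p)+(r-b)p$. Then $\|d\|_2\le\eta^{3/2}$ and $\rk(d)\le\rk(r)+\tau(p)\le3\rk(r)$. The projection $f=\chi_{(\eta,\infty)}(|d|)$ satisfies $\tau(f)\le\eta^{-2}\|d\|_2^2\le\eta$. Take $s=d(1-f)$ and $r'=df$.
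\end{proof}

We can now collect the conclusions of this section.

\begin{theorem}\label{abstract}
For every tail modular on $M$, the $*$-subalgebra $M_a$ has property $L$. If $M_a$ is weakly dense in $M$, then it is norm dense in $M$.
\end{theorem}
\begin{proof}
Let $Q$ be a hyperfinite von Neumann subalgebra, and let $Q_0$ be the weak closure of $M_a\cap Q$. Then $Q_0$ is hyperfinite and $M_a\cap Q_0$ is weakly dense in it. Proposition \ref{uniform} gives $Q_0\subseteq M_a$. Hence $M_a\cap Q=Q_0$ is weakly closed.

Suppose that $M_a$ is weakly dense. Let $x\in M$ and $\varepsilon>0$, and put $r_0=x$ and $\eta_j=2^{-j}\varepsilon$. For $j=1,2,\dots$, apply Lemma \ref{split} with $\eta=\eta_j$ to write $r_{j-1}=c_j+s_j+r_j$. The series $s=\sum_js_j$ converges in norm, and $\|s\|\le\varepsilon$. For $m\ge1$,
\[
(x-s)-\sum_{j=1}^mc_j=r_m-\sum_{j>m}s_j.
\]
This element has rank at most $\eta_m+3\sum_{j>m}\eta_{j-1}=7\eta_m$. By Lemma \ref{rankclosed}$(a)$, $x-s\in M_a$.
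\end{proof}

\section{Some examples}

To apply Theorem \ref{abstract}, we need a tail modular for which $M_a$ is dense and proper. We first attach a tail modular to any increasing sequence of subalgebras of an algebra that embeds in $\UU$. We then show that, for free group factors of infinite rank, some tails do not vanish.

\subsection{Tail modulars from matrix models}
Let $S$ be a norm bounded subset of $\UU$ and let $\varepsilon>0$. An \emph{$\varepsilon$-cover} of $S$ is a sequence of non-empty finite sets $F_k\subseteq\MM_k$ such that
\[
\lim_{k\to\omega}\dist(x_k,F_k)\le\varepsilon
\]
whenever $(x_k)$ represents an element of $S$. For each element it is enough to check this on one representative. The \emph{size} of the cover is $\lim_{k\to\omega}k^{-2}\log|F_k|$. Let $h_\varepsilon(S)$ be the infimum of the sizes of all $\varepsilon$-covers of $S$, and define
\[
\dim S=\limsup_{\varepsilon\to0}\frac{h_\varepsilon(S)}{\log(1/\varepsilon)}.
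\]
This quantity increases with $S$ and vanishes on singletons. It is unchanged if $h_\varepsilon$ is replaced by $h_{C\varepsilon}$ for a constant $C>0$. We shall use the usual volume bound: a ball of radius $R$ in a real normed space of dimension $d$ has an $\varepsilon$-net with at most $(1+2R/\varepsilon)^d$ points.

\begin{lemma}\label{dimension}
Let $S,S_1,\dots,S_m\subseteq\UU$ consist of elements of norm at most $R$.
\begin{enumerate}[$(a)$]
\item Let $V_k\subseteq\MM_k$ be real subspaces. If every element of $S$ has a representative $(x_k)$ with $x_k\in V_k$, then $\dim S\le\lim_{k\to\omega}k^{-2}\dim_{\mathbb{R}}V_k$.
\item Let $D_k=\{a\in\MM_k:\|a\|\le R\}$. Let $f_k:D_k^m\to\MM_k$ be maps which are uniformly bounded in operator norm and satisfy
\[
\|f_k(a)-f_k(b)\|_2\le C\sum_{i=1}^m\|a_i-b_i\|_2,
\]
where $C>0$ does not depend on $k$. Then the induced map $f$, with values in $\UU$, satisfies $\dim f(S_1\times\dots\times S_m)\le\sum_i\dim S_i$.
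\end{enumerate}
\end{lemma}
\begin{proof}
For $(a)$, take $F_k$ to be an $\varepsilon$-net of the $\|\cdot\|_2$-ball of radius $R+1$ in $V_k$, and use the volume bound.

For $(b)$, let $\{F_{i,k}\}_k$ be an $\varepsilon$-cover of $S_i$. Replace each point of $F_{i,k}$ by its nearest point in the compact convex set $D_k$. This does not increase its distance to any point of $D_k$, so we may assume that $F_{i,k}\subseteq D_k$. The sets $f_k(F_{1,k}\times\dots\times F_{m,k})$ then form a $Cm\varepsilon$-cover of the image. Thus
\[
h_{Cm\varepsilon}\big(f(S_1\times\dots\times S_m)\big)\le\sum_ih_\varepsilon(S_i).\qedhere
\]
\end{proof}

The next estimate is the source of $(T4)$.

\begin{lemma}\label{intertwine}
Let $e_1,\dots,e_m\in\UU$ be mutually orthogonal projections with sum $e$, and let $S_1,\dots,S_m$ be sets of projections in $\UU$. Put
\[
W=\{ue:u\in\UU\text{ is unitary and }ue_iu^*\in S_i\text{ for all }i\}.
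\]
Then $\dim W\le\sum_i\dim S_i+2\sum_i\tau(e_i)^2$.
\end{lemma}
\begin{proof}
Represent the $e_i$ by mutually orthogonal projections $e_{i,k}\in\MM_k$, and let $\{F_{i,k}\}_k$ be an $\varepsilon$-cover of $S_i$. For each $a=(a_1,\dots,a_m)\in\prod_iF_{i,k}$, choose a unitary $w\in\MM_k$ which minimizes $\sum_i\|we_{i,k}w^*-a_i\|_2$. Put
\[
q_i(a)=we_{i,k}w^*\qquad\text{and}\qquad V(a)=\sum_iq_i(a)\,\MM_k\,e_{i,k}.
\]
The space $V(a)$ has real dimension $d_k=2k^2\sum_i\tr(e_{i,k})^2$. Choose an $\varepsilon$-net of its $\|\cdot\|_2$-unit ball with at most $(1+2/\varepsilon)^{d_k}$ points. Let $G_k$ be the union of these nets over all $a$.

Let $ue\in W$, with $u$ as in the definition, and represent $u$ by unitaries $u_k$. Put $p_{i,k}=u_ke_{i,k}u_k^*$. Choose $a^k\in\prod_iF_{i,k}$ so that $a_i^k$ is a nearest point to $p_{i,k}$ in $F_{i,k}$. By the minimality of $w$,
\[
\lim_{k\to\omega}\sum_i\|p_{i,k}-q_i(a^k)\|_2\le2\lim_{k\to\omega}\sum_i\|p_{i,k}-a_i^k\|_2\le2m\varepsilon.
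\]
The matrix $v_k=\sum_iq_i(a^k)u_ke_{i,k}$ belongs to $V(a^k)$, and $\|v_k\|_2^2\le\sum_i\tr(e_{i,k})\le1$. Moreover,
\[
u_k\sum_ie_{i,k}-v_k=\sum_i\big(p_{i,k}-q_i(a^k)\big)u_ke_{i,k}.
\]
It follows that $\{G_k\}$ is a $(2m+1)\varepsilon$-cover of $W$. Therefore
\[
h_{(2m+1)\varepsilon}(W)\le\sum_ih_\varepsilon(S_i)+2\sum_i\tau(e_i)^2\log(1+2/\varepsilon).
\]
Divide by $\log(1/\varepsilon)$ and let $\varepsilon\to0$.
\end{proof}

Now let $M$ be a tracial von Neumann algebra with an embedding $\theta_0$, and let $N_1\subseteq N_2\subseteq\cdots$ be von Neumann subalgebras of $M$. For $x\in M$, define
\begin{equation}\label{rho}
\begin{aligned}
O_n(x)&=\{\theta(x):\theta\text{ is an embedding of }M,\ \theta=\theta_0\text{ on }N_n\},\\
\rho_n(x)&=\dim O_n(x).
\end{aligned}
\end{equation}
Thus $\rho_n(x)$ measures how much freedom remains in a matrix model of $x$ once the model of $N_n$ is fixed.

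\begin{proposition}\label{modular}
The functions \eqref{rho} form a tail modular on $M$, and $\bigcup_nN_n\subseteq M_a$.
\end{proposition}
\begin{proof}
By Lemma \ref{dimension}$(a)$, $\rho_n\le2$. If $x\in N_n$, then $O_l(x)$ is a singleton for every $l\ge n$. So $\rho_l(x)=0$ for these $l$, and $x\in M_a$. In particular, every $\rho_n$ vanishes on the scalars. The rest of $(T1)$ follows from Lemma \ref{dimension}$(b)$, applied to the adjoint, the sum and the product.

For $(T2)$, let $g$ have Lipschitz constant $C$. If $a=\sum_i\lambda_ie_i$ and $b=\sum_j\mu_jf_j$ are the spectral decompositions of two self-adjoint matrices, then
\[
\|g(a)-g(b)\|_2^2=\sum_{i,j}|g(\lambda_i)-g(\mu_j)|^2\tr(e_if_j)\le C^2\|a-b\|_2^2.
\]
So Lemma \ref{dimension}$(b)$ applies to the maps $a\mapsto g(\frac12(a+a^*))$, and $(T2)$ follows.

For $(T3)$, let $\delta=\rk(x)$. Fix a projection $e\in\UU$ of trace $\delta$, represented by projections $e_k$. Let $y\in O_n(x)$. Since $\rk(y)=\delta$ and $\UU$ is a finite factor, there is a partial isometry $v$ such that $v^*v=e$ and $vv^*$ is the left support of $y$. Then $y=v(v^*y)$, where $v\in\UU e$ and $v^*y\in e\UU$ have norm at most $1+\|x\|$. The spaces $\MM_ke_k$ and $e_k\MM_k$ have real dimension $2k^2\tr(e_k)$. By Lemma \ref{dimension}$(a)$, bounded subsets of $\UU e$ and $e\UU$ have dimension at most $2\delta$. Lemma \ref{dimension}$(b)$ now gives $\rho_n(x)\le4\delta$.

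Finally, let $Q$, $p_i$, $p$ and $y$ be as in $(T4)$. Let $W$ be the set in Lemma \ref{intertwine} for $e_i=\theta_0(p_i)$ and $S_i=O_n(p_i)$. Suppose that $\theta$ is an embedding which agrees with $\theta_0$ on $N_n$. Since $Q$ is hyperfinite, there is a unitary $u\in\UU$ with $\theta(b)=u\theta_0(b)u^*$ for all $b\in Q$. Then $v=u\theta_0(p)$ belongs to $W$, and $\theta(y)=v\theta_0(y)v^*$. So $O_n(y)$ is contained in the image of $W$ under the map $v\mapsto v\theta_0(y)v^*$. By Lemma \ref{dimension}$(b)$, $\rho_n(y)\le\dim W$, and Lemma \ref{intertwine} yields $(T4)$.
\end{proof}

\subsection{Free group factors and free products}
We need an elementary bound on the Haar measure of small balls in the unitary group.

\begin{lemma}\label{ball}
Let $U$ be a Haar distributed unitary in $\MM_k$. For every $a\in\MM_k$ and $0<\varepsilon<1/2$,
\[
\mathbb{P}\big(\|U-a\|_2\le\varepsilon\big)\le2^k(2\varepsilon)^{3k^2/4}.
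\]
\end{lemma}
\begin{proof}
Let $\xi$ be uniformly distributed on the unit sphere of a complex $d$-dimensional subspace of $\mathbb{C}^k$. We first check that
\begin{equation}\label{cap}
\mathbb{P}(|\xi-\zeta|\le\eta)\le\eta^{2d-1}\qquad(\zeta\in\mathbb{C}^k,\ 0<\eta<1),
\end{equation}
where $|\cdot|$ is the Euclidean norm. After projecting, we may assume that $\zeta$ lies in the subspace. The event is then contained in a spherical cap of angular radius $\arcsin\eta$. The substitution $\sin t=\eta\sin s$ gives
\[
\int_0^{\arcsin\eta}\sin^{2d-2}t\,dt\le\eta^{2d-1}\int_0^{\pi/2}\sin^{2d-2}s\,ds,
\]
and \eqref{cap} follows.

The number $\|U-a\|_2^2$ is the average of the squared lengths of the columns of $U-a$. If it is at most $\varepsilon^2$, then at least $r=\lceil k/2\rceil$ of these columns have length at most $2\varepsilon$. Fix a set of $r$ column indices and reveal those columns of $U$ one at a time. Given the earlier ones, the $i$-th is uniform on the unit sphere of a subspace of dimension $k-i+1$. By \eqref{cap}, the probability that all $r$ corresponding columns of $U-a$ have length at most $2\varepsilon$ is at most
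\[
\prod_{i=1}^r(2\varepsilon)^{2k-2i+1}=(2\varepsilon)^{k^2-(k-r)^2}\le(2\varepsilon)^{3k^2/4}.
\]
There are at most $2^k$ sets of indices.
\end{proof}

Let $u_1,u_2,\dots$ be the canonical unitaries of $L(\FF_\infty)$ associated with the free generators. They are free Haar unitaries, and the first $n$ of them generate $L(\FF_n)$.

A tracial von Neumann algebra $N$ is \emph{Connes embeddable} if it is generated by self-adjoint contractions $a_1,a_2,\dots$ whose joint moments are the limits, as $k\to\infty$, of those of some self-adjoint contractions $a_{1,k},a_{2,k},\dots\in\MM_k$. Fix such matrices. Call a family of unitaries $v_{j,k}\in\MM_k$ ($j,k\ge1$) \emph{good} if the joint $*$-moments of $(a_{i,k},v_{j,k})_{i,j}$ converge to those of $(a_i,u_j)_{i,j}$ in the tracial free product $N*L(\FF_\infty)$. A good family determines an embedding of $N*L(\FF_\infty)$, which sends $a_i$ to the class of $(a_{i,k})_k$ and $u_j$ to the class of $(v_{j,k})_k$. Voiculescu's asymptotic freeness theorem, in its almost sure form, says that a family of independent Haar distributed unitaries is good with probability one (see \cite{Vo1} and \cite[Theorem 5.4.10]{AGZ}).

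The following is our main result. The case $N=\mathbb{C}$ is allowed.

\begin{theorem}\label{main}
Let $N$ be a Connes embeddable tracial von Neumann algebra, and let $M=N*L(\FF_\infty)$. There is a unital $*$-subalgebra $B$ of $M$ with the following properties:
\begin{enumerate}[$(1)$]
\item $B$ contains $N*L(\FF_n)$ for every $n$, and $B$ is norm dense in $M$.
\item $B\cap Q$ is weakly closed for every hyperfinite von Neumann subalgebra $Q$ of $M$.
\item For $(t_j)\in\ell^1$, the sum $\sum_jt_ju_j$ belongs to $B$ only if $(t_j)$ has finite support. In particular, $B\ne M$.
\end{enumerate}
\end{theorem}
\begin{proof}
We begin by choosing $\theta_0$. Let $V_{j,k},U_k\in\MM_k$ ($j,k\ge1$) be independent Haar distributed unitaries. For a fixed $j$, replace the sequence $(V_{j,k})_k$ by $(U_k)_k$. The resulting family has the same law as the original one, so it is almost surely good. By Fubini's theorem, we can fix a good family $(v_{j,k})$ such that, for every $j$, replacing $(v_{j,k})_k$ by $(U_k)_k$ almost surely gives a good family. Let $\theta_0$ be the embedding determined by $(v_{j,k})$.

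Put $N_n=N*L(\FF_n)$, define $\rho_n$ by \eqref{rho}, and let $B=M_a$. By Proposition \ref{modular}, $B$ contains the weakly dense algebra $\bigcup_nN_n$. Theorem \ref{abstract} gives $(1)$ and $(2)$.

For $(3)$, let $x=\sum_jt_ju_j$, where $(t_j)\in\ell^1$ has infinite support. We show that $\rho_n(x)\ge3/4$ for every $n$. Fix $n$, and choose $j>n$ with $t_j\ne0$. Let $\Omega$ be the set of sequences of unitaries $(U_k)$ whose substitution for $(v_{j,k})_k$ gives a good family. It has full measure. Let $Z$ be its image in $\UU$.

Each $U\in Z$ gives an embedding $\theta$ which sends $u_j$ to $U$, and which agrees with $\theta_0$ on $N$ and on $u_i$ for $i\ne j$. Thus $\theta(x)\in O_n(x)$ and
\[
U=\theta_0(u_j)+t_j^{-1}\big(\theta(x)-\theta_0(x)\big).
\]
By Lemma \ref{dimension}$(b)$, $\dim Z\le\rho_n(x)$.

Let $0<\varepsilon<1/2$ and put $\alpha=\frac34\log\frac1{2\varepsilon}-1$. Suppose that $Z$ has an $(\varepsilon/2)$-cover $\{F_k\}$ of size less than $\alpha$. Then the set $K=\{k:|F_k|\le e^{\alpha k^2}\}$ belongs to $\omega$. For $k\in K$, Lemma \ref{ball} gives
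\[
\mathbb{P}\big(\dist(U_k,F_k)\le\varepsilon\big)\le e^{\alpha k^2}2^k(2\varepsilon)^{3k^2/4}=2^ke^{-k^2}.
\]
By the Borel--Cantelli lemma, there is $(U_k)\in\Omega$ such that $\dist(U_k,F_k)>\varepsilon$ for all but finitely many $k\in K$. Then $\lim_{k\to\omega}\dist(U_k,F_k)\ge\varepsilon$, which contradicts the choice of the cover. Hence
\[
h_{\varepsilon/2}(Z)\ge\frac34\log\frac1{2\varepsilon}-1.
\]
Letting $\varepsilon\to0$, we obtain $\rho_n(x)\ge\dim Z\ge3/4$. Therefore $x\notin B$.
\end{proof}

Take $N=\mathbb{C}$ and apply Lemma \ref{masa}.

\begin{corollary}\label{factor}
The $\mathrm{II}_1$ factor $L(\FF_\infty)$ has a proper norm dense unital $*$-subalgebra all of whose maximal abelian $*$-subalgebras are weakly closed. Hence Problems \ref{probC} and \ref{probW} both have negative answers.
\end{corollary}

In particular, the exclusion of type $\mathrm{II}_1$ summands cannot be dropped from the theorem of Behncke and Cuntz. Nor can norm closedness be dropped from the theorem of Pedersen.

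\section{Local closedness of $*$-subalgebras in separable $C^*$-algebras}

The algebra in Corollary \ref{factor} is not norm separable. However, the elements excluded in Theorem \ref{main}$(3)$ already lie in the reduced group $C^*$-algebra $C_r^*(\FF_\infty)\subseteq L(\FF_\infty)$. This yields separable counterexamples to Problem \ref{probC}, again under a stronger hypothesis.

\begin{theorem}\label{cstar}
Let $A$ be a $C^*$-algebra which has $C_r^*(\FF_\infty)$ as a quotient. Then $A$ has a proper dense $*$-subalgebra $B_0$ such that $B_0\cap D$ is norm closed for every nuclear $C^*$-subalgebra $D$ of $A$. In particular, every maximal abelian $*$-subalgebra of $B_0$ is norm closed in $A$.
\end{theorem}
\begin{proof}
Let $\pi:A\to C_r^*(\FF_\infty)$ be the quotient map. Take $B\subseteq L(\FF_\infty)$ from Theorem \ref{main}, and put $B_0=\pi^{-1}(B)$. The algebra $B\cap C_r^*(\FF_\infty)$ contains the group algebra of $\FF_\infty$ and omits $\sum_j2^{-j}u_j$. So it is dense and proper in $C_r^*(\FF_\infty)$. Since $\pi$ is surjective and open, $B_0$ is dense and proper in $A$.

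Let $D\subseteq A$ be a nuclear $C^*$-subalgebra. Then $\pi(D)$ is nuclear, so it generates a hyperfinite von Neumann subalgebra $Q$ of $L(\FF_\infty)$. By Theorem \ref{main}$(2)$, the set
\[
B_0\cap D=D\cap\pi^{-1}(B\cap Q)
\]
is norm closed.

If $C$ is a maximal abelian $*$-subalgebra of $B_0$, apply this to the norm closure $D$ of $C$, which is abelian and hence nuclear. We get $D\subseteq B_0$, and so $C=D$.
\end{proof}

Theorem \ref{cstar} applies to the simple separable $C^*$-algebra $C_r^*(\FF_\infty)$ itself and to the full group $C^*$-algebra $C^*(\FF_\infty)$. On the other hand, Proposition \ref{uniform} shows that a tail modular on a hyperfinite algebra never produces a proper dense subalgebra. The present method therefore leaves Problem \ref{probW} open for the hyperfinite $\mathrm{II}_1$ factor, and it gives no nuclear counterexample to Problem \ref{probC}.

\end{document}
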